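# Saddle connections avoiding a slit on hyperelliptic translation surfaces: exact asymptotics, and the growth rate on every surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aulicino, Masur, Pan and Su showed that on almost every surface in a hyperelliptic component of dimension $d$, the number of saddle connections of length at most $L$ avoiding an invariant slit has order $L(\log L)^{d-2}$. They left open whether this holds on every surface, and whether exact asymptotics exist. We prove that it holds on every surface. We also prove exact asymptotics almost everywhere, with a constant in closed form.

## 1. Results

For $d\ge2$ let $\mathcal H_d$ be the hyperelliptic component of complex dimension $d$. Thus $\mathcal H_2=\mathcal H(0)$, $\mathcal H_3=\mathcal H(0,0)$, $\mathcal H_{2g}=\mathcal H^{hyp}(2g-2)$ and $\mathcal H_{2g+1}=\mathcal H^{hyp}(g-1,g-1)$. Let $\mu$ be the Masur–Smillie–Veech measure on the unit area locus.

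Let $X\in\mathcal H_d$ have involution $\tau$, and let $\beta$ be a $\tau$-invariant saddle connection. Let $N(L)$ count the unoriented saddle connections of length at most $L$ whose interiors miss $\beta$.

**Previous results.** Aulicino, Masur, Pan and Su [AMPS, Theorem 1.1] proved an upper bound of order $\frac L{|\beta|}(\log\frac L{|\beta|})^{d-2}$ for every $X$. They proved a matching lower bound for almost every $X$ and for Veech surfaces. They ask whether some surface has $N(L)=o(L(\log L)^{d-2})$. Aulicino and Masur [AM] obtained asymptotics for slit tori, the case $d=3$, for which we claim no novelty. To our knowledge both problems were open for every $d\ge4$.

**Theorem A.** There are $c,C>0$, depending only on $d$, such that for **every** $X\in\mathcal H_d$, every invariant $\beta$ and all sufficiently large $L$,
$$c\,\frac L{|\beta|}\Big(\log\frac L{|\beta|}\Big)^{d-2}\le N(L)\le C\,\frac L{|\beta|}\Big(\log\frac L{|\beta|}\Big)^{d-2}.$$

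The lower bound is the new part.

Let $N_1(L)$ count the invariant saddle connections among those counted by $N(L)$. For $k\geq2$, let $N_k(L)$ count the pairs $\{e,\tau e\}$ among them that cut off, on the side away from $\beta$, a surface of $\mathcal H_k$. So $N=N_1+2\sum_{k\ge2}N_k$, and $N_2$ counts the simple cylinders avoiding $\beta$. Put
$$V_d=\frac{\pi^{d-3/2}\,\Gamma(d/2)}{d\;\Gamma((d+1)/2)},\qquad\text{so that}\quad V_1=V_2=1,\quad V_3=\frac{\pi^2}6,\quad V_4=\frac{\pi^2}3,\quad V_5=\frac{3\pi^4}{40}.$$

**Theorem B.** For $\mu$-almost every $X\in\mathcal H_d$, every invariant $\beta$ and $1\le k\le d-1$,
$$N_k(L)\sim\frac{2^{d-k}\,V_k}{(d-k-1)!\,V_d}\,\frac L{|\beta|}(\log L)^{d-k-1}.$$
In particular,
$$N(L)\sim\frac{2^{d-1}}{(d-2)!\,V_d}\,\frac L{|\beta|}(\log L)^{d-2}.$$

The last constant is $12/\pi^2$ in $\mathcal H(2)$ and $320/(9\pi^4)$ in $\mathcal H(1,1)$. For a non-invariant $\beta$, both theorems apply to the two pieces of $X\setminus(\beta\cup\tau\beta)$. This strengthens [AMPS, Theorem 1.2] in the same way.

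There are two main new ingredients. Theorem A uses a "mediant" construction of cylinders (Lemma 4.1), which needs no genericity assumption on the surface. Theorem B uses ergodicity of the horocycle flow on the $\mu$-null locus of surfaces with a horizontal slit of fixed length (Theorem 6.1).

**Results used.** Constants depend only on $d$ unless indicated otherwise. Besides standard flat geometry and ergodic theory, we use the following.

* **(T1)** [Vo, Theorem 1.3] A surface in $\mathcal H_d$ of area $A$ has a cylinder of area at least $A/(d-1)$ and circumference $O(\sqrt A)$.
* **(T2)** [KMS] On every translation surface, almost every direction is uniquely ergodic.
* **(T3)** [MS; see also D] The set $Y(\epsilon,\kappa)$ of unit area surfaces having two non-parallel saddle connections of lengths at most $\epsilon$ and $\kappa$ has $\mu$-measure $O(\epsilon^2\kappa^2)$.
* **(T4)** [EM, Theorem 5.1] For some $\rho_0>0$, every unit area surface has $O(\mathrm{sys}^{-3/2})$ saddle connections of length at most $\rho_0$. Here $\mathrm{sys}$ is the length of the shortest one.

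## 2. Slit surfaces

Let $\Sigma\subset X$ be the set of zeros or marked points. There are $d-1$ separatrices in each direction. The quotient $X/\tau$ is a flat sphere containing the point $\Sigma/\tau$ and $d+1$ further cone points of angle $\pi$, called *poles*.

A *slit surface of rank $d$* is a pair $p=(X,\beta)$ with $X\in\mathcal H_d$ and $\beta$ an oriented invariant saddle connection. Its area $A(p)$ is arbitrary. An *arc* of $p$ is a saddle connection whose interior misses $\beta$, taken up to $\tau$. We use the same letter for a segment and its holonomy vector.

Let $\mathcal M_d$ be the space of slit surfaces of rank $d$ with $\beta=(1,0)$. The shears $u_s(x,y)=(x+sy,y)$ and the vertical scalings act on it. By applying a similarity, it suffices to prove both theorems on $\mathcal M_d$.

**Cutting** ([NPS, Lemma 6.5]). A non-invariant arc $e$ projects to a simple loop in $X/\tau$. Its *rank* $k$ is the number of poles on the side away from $\beta$. Cutting along $e\cup\tau e$ and regluing gives two slit surfaces with slit $e$. The *far piece* $p_e$ has rank $k$. The *near piece*, which contains $\beta$, has rank $d+1-k$. Both ranks are at least $2$.

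An invariant arc has rank $1$. Its far piece is trivial, with area $0$, and its near piece is $X$.

**Triangles.** A *triangle on the slit* is an immersed Euclidean triangle $\Delta$ with base $\beta$, lying to the left of $\beta$, that meets $\Sigma$ exactly at its vertices.

The parallelogram $\Delta\cup\tau\Delta$ has embedded interior. Indeed, of two overlapping translates of a triangle, one contains a vertex of the other. For an overlapping half-turned copy, either the same happens or its base, which is $\beta$, enters $\Delta$.

The ranks of the other two sides of $\Delta$ add up to $d$. The surface $X$ is the union of $\Delta\cup\tau\Delta$ and the far pieces of these sides.

For $p\in\mathcal M_d$, develop $\beta$ onto $[0,1]\times\{0\}$. A triangle is determined by its *apex* $(x,y)$, and $0<y\le A(p)$. Put
$$I(\Delta)=\big((x-1)/y,\;x/y\big).$$
If $s\in I(\Delta)$, the separatrix from the apex in direction $-(s,1)$ first meets $\beta$ at the base of $\Delta$. Hence
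$$\text{each } s \text{ lies in at most } d-1 \text{ of the intervals } I(\Delta).\tag{1}$$

**Sweeping** (as in [NPS]). Push the slit in a transverse direction until it first meets $\Sigma$. This produces a triangle on the slit. Call $\|e\|=|\mathrm{Re}\,e|$ the *width* of $e$. After a vertical sweep, the widths of the two new sides add up to the width of the slit.

**Polygons.** Let $\mathcal T$ be a triangulation of an abstract polygon with vertices $0,\dots,d$. Take $z_0=0,z_1,\dots,z_d\in\mathbb C$ such that $(z_k-z_i)\wedge(z_j-z_i)>0$ for each triangle $i<j<k$ of $\mathcal T$. These triangles form a flat polygon $P$. Gluing corresponding sides of $P$ and $-P$ gives a slit surface with slit $[z_0,z_d]$.

By induction on the rank, every $\tau$-invariant triangulation containing $\beta$ arises in this way. With $z_d=1$, the numbers $z_k=x_k+iy_k$, $0<k<d$, are period coordinates on $\mathcal M_d$. They define a shear-invariant Lebesgue measure $m_d$. A property holding $m_d$-almost everywhere holds, after the similarity, for $\mu$-almost every $X$ and every invariant $\beta$.

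If $p$ has no vertical saddle connection, repeated vertical sweeping presents it by a polygon in
$$D=\{0<x_1<\dots<x_{d-1}<1,\quad y_1,\dots,y_{d-1}>0\}.$$
These are zippered rectangle coordinates [Ve]: the downward separatrices first meet $\beta$ at the points $x_k$, after times $y_k$. So $D$ is an open subset of $\mathcal M_d$ of full measure, and its surfaces have no vertical arcs. On $D$,
$$A=\sum_{k=1}^{d-1}y_k(x_{k+1}-x_{k-1}).\tag{2}$$

**Collars.** A *collar* of $p$ is an arc $\gamma$ of rank $d-1$, oriented so that $\beta\wedge\gamma>0$. Equivalently, the parallelogram spanned by $\beta$ and $\gamma$ closes up to a simple cylinder crossed once by $\beta$. In $\mathcal M_d$, a collar $(x,y)$ gives triangles with apexes $(x,y)$ and $(x+1,y)$.

A *chain* of length $n$ is a sequence $\beta=\gamma_0,\gamma_1,\dots,\gamma_n$ in which $\gamma_i$ is a collar of $p_{i-1}$, where $p_0=p$ and $p_i=p_{\gamma_i}$.

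**Lemma 2.1.** An arc $\alpha$ is the last term of at most one chain satisfying $|\gamma_i\wedge\alpha|<\frac12|\gamma_{i-1}\wedge\alpha|$ for all $i\geq1$.

*Proof.* Consider the ray in $p_{i-1}$ that leaves the midpoint of $\gamma_{i-1}$ to the left, parallel to $\alpha$. By the inequality, it stays in the cylinder of $\gamma_i$ until it first returns to $\gamma_{i-1}$. Closing it up along $\gamma_{i-1}$ gives the holonomy of $\gamma_i$. ∎

**Lemma 2.2.** A surface in $\mathcal H_d$ of area at most $R$ contains $O_R(1)$ embedded triangles, bounded by saddle connections, of diameter at most $R$ and area at least $1/R$.

*Proof.* Each contains a disc of radius $2r$, where $r=r(R)$. A maximal $r$-separated set of the centres gives $O_R(1)$ embedded discs of radius $r$ such that each triangle contains one of them.

A triangle containing a given disc is determined by the three segments from the centre to its vertices. Each such segment lifts the disc to the domain of the exponential map at $\Sigma$, within radius $R$. This domain has area at most $(d-1)\pi R^2$, and distinct segments give disjoint lifts. So there are $O_R(1)$ such segments. ∎

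## 3. Upper bounds

This section recasts the upper bounds of [AMPS, §5] in the affine form we need. It follows their strategy.

**Proposition 3.1** (cf. [AMPS, Theorem 5.3])**.** For $p\in\mathcal M_d$ and $L\ge1$, there are $O(L)$ triangles on the slit whose apex has $|x|\le L$.

A *path* of length $m$ is a sequence $\beta=e_0,e_1,\dots,e_m$ of non-vertical saddle connections such that $e_i$ is a non-base side of a triangle on the slit of $p_{e_{i-1}}$. Here $p_\beta=p$. Its *ratios* are $r_i=\|e_i\|/\|e_{i-1}\|$. Ranks decrease strictly along a path.

By affine invariance, the proposition in ranks at most $d$ gives $O(\prod R_i)$ paths with $r_i\le R_i$, whenever all $R_i\geq1$. Summing over dyadic boxes, for $K,L\ge1$ we get
$$\#\Big\{\text{paths of length } m:\ \text{all } r_i\ge1/K,\ \prod r_i\le L\Big\}=O_K\big(L\log^{m-1}(2L)\big).\tag{3}$$
By the same summation, for fixed $T$ those with some $r_i\le T$ number $o(L\log^{m-1}L)$.

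*Proof of Proposition 3.1.* We use induction on $d$; the case $d=2$ is clear. Scale vertically so that $A=1$. By (1), only $O(1)$ apexes have $0\le x\le1$. By reflection and dyadic summation, it suffices to count the apexes with $\max(1,L/2)<x\le L$.

Fix a small $\delta=\delta(d)<3^{-d}$. If $y\ge\delta$, then $I(\Delta)\subset[0,L/\delta]$ has length at least $1$. So (1) gives $O(L)$ such triangles.

Now let $y<\delta$, and put $e_0=(x,y)$ and $W=\sqrt L/2$. Let $e_1$ be the non-base side of $\Delta$ whose far piece has the larger area. Given $e_i$ with $i\geq1$, proceed as follows.

* If $\|e_i\|<W$, stop (Case II).
* Otherwise sweep vertically in $p_{e_i}$. If the resulting triangle has area at least $\delta/2$, stop (Case I).
* Otherwise let $e_{i+1}$ be its non-base side whose far piece has the larger area.

Then $A(p_{e_i})\ge3^{-i}$. So the process stops in fewer than $d$ steps, at a non-invariant arc $e$. Also $|e_i\wedge e_{i+1}|<\delta$. Hence every $e_i$ of width at least $W$ has slope at most $4d\delta/L$ in absolute value.

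*Case I.* Suppose $\ell\le\|e\|\le2\ell$, where $\ell=2^jW\le L$. Divide the possible slopes of $e$ into $O(\ell^2/L)$ intervals of length $\ell^{-2}$. For each interval, one element of $SL_2(\mathbb R)$ gives all the corresponding final triangles bounded diameter. By Lemma 2.2 there are $O(\ell^2/L)$ choices of $e$.

The reversed sequence $e,\dots,e_1$ is a path with ratios at least $1$ in the near piece of $e$, which has smaller rank. By (3) there are $O((L/\ell)\log^d(2L/\ell))$ choices of $e_1$. Each determines $\Delta$ up to two choices. The total is $O(\sum_\ell\ell\log^d(2L/\ell))=O(L)$.

*Case II.* Here $\|e\|<W$ and $|\mathrm{Im}\,e|\le(2d+2)\delta/\sqrt L$. Apply $\mathrm{diag}(\sqrt{\delta/L},\sqrt{L/\delta})$. Then all these arcs $e$ have length at most $(2d+3)\sqrt\delta$.

By (T1), $p_e$ has a cylinder $Z$ of area at least $c$ and circumference at most $C$, with $c,C$ independent of $\delta$. For small $\delta$, the arc $e$ is too short to cross $Z$. So $Z$ is a cylinder of $X$ disjoint from $\Delta\cup\tau\Delta$.

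Two intersecting cylinders with these bounds make an angle at least $c/C^2$. So each point lies in $O(1)$ of them, and $X$ has $O(1)$ of them in all.

Each $Z$ that occurs has a non-invariant boundary arc, since otherwise $Z\cup\tau Z$ would be dense in $X$. Fix one for each $Z$. The triangle $\Delta$ lies in its near piece, which has smaller rank. Induction gives $O(L)$ triangles. ∎

**Lemma 3.2.** For $p\in D$ there is $K=K(p)$ such that every arc ends a path with all ratios at least $1/K$.

*Proof.* Since $u_sp\in D$ for small $s$, the directions of arcs stay away from the vertical. Hence their widths are bounded below. As ranks are bounded, it suffices to find for each arc $\alpha$ a possible predecessor $e$ with $\|e\|\le\|\alpha\|+1$.

Work in the near piece of $\alpha$. We find a triangle on $\alpha$ whose interior misses $\beta$ and whose sides have width at most $\|\alpha\|+1$. Then $e$ is the side that equals $\beta$ or separates the triangle from $\beta$.

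Sweep $\alpha$ vertically. If $\beta$ misses the interior of the resulting triangle, we are done. Otherwise $\beta$ crosses it in parallel chords separating the apex from $\alpha$. Choose a point $\xi$ inside the chord nearest $\alpha$.

Slide $\xi$ along $\beta$, in a direction that does not approach the line of $\alpha$. Stop when the triangle spanned by $\alpha$ and $\xi$ first acquires a new singular point. This happens at the latest at the end of $\beta$. During the motion each horizontal chord of the triangle moves within its leaf without meeting $\Sigma$. So $\beta$ never enters the interior. The new singular point closest to the line of $\alpha$ spans the required triangle with $\alpha$. ∎

The upper bound in Theorem A follows. After a small shear we have $p\in D$. Paths have length at most $d-1$. Those of length $d-1$ with all ratios at least $1$ are bounded by (3) with $K=1$. The other paths given by Lemma 3.2 contribute $o(L\log^{d-2}L)$.

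## 4. The lower bound on every surface

Let $p\in\mathcal M_d$ with $d\ge3$, and let $w$ be the midpoint of $\beta$. Call $s$ *generic* if $(s,1)$ is parallel to no segment joining two points of $\Sigma\cup\mathrm{Fix}(\tau)$. This excludes countably many $s$.

Let $\Pi$ be the set of points joined to $\Sigma$ by a horizontal segment of length less than $1/2$. For generic $s$, let $\rho_s$ be the ray from $w$ in direction $(s,1)$, stopped when it first meets $\Pi$. Let $h(s)$ be its height. This is the height of the triangle $\Delta$ obtained by sweeping in direction $(s,1)$, and $s\in I(\Delta)$.

**Lemma 4.1 (mediants).** There is $Q=Q(d)$ with the following property. Let $s_1<\dots<s_Q$ be generic, with $|s_i-s_j|\ge1/h(s_i)$ for all $i\ne j$. Then for some $i<j$ there are nonzero initial segments $v,v'$ of $\rho_{s_i},\rho_{s_j}$ such that $\gamma=v+v'$ is a collar. Moreover, the triangle with vertices $0,v,\gamma$, attached to the left boundary of the cylinder, is immersed in $X$ with no singular point in its interior.

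*Proof.* *Step 1: two of the rays cross.* Suppose their interiors are disjoint. Join the end of each ray horizontally to the nearest singular point. There are only $2(d-1)$ horizontal separatrices. So at least $Q/(2d-2)$ of the rays end on a single initial segment $\sigma\subset\Pi$ of a separatrix. Their interiors miss $\sigma$.

By the Euler characteristic, disjoint simple curves from $w$ to $\sigma$ fall into $O(1)$ parallel classes. For large $Q$, two rays therefore bound, together with a subsegment of $\sigma$, a disc without singular points. This disc is a Euclidean triangle.

The two rays then have the same height $h$ and end within horizontal distance less than $1/2$ of the same developed singular point. Thus $|s_i-s_j|<1/h$, a contradiction.

*Step 2: a bigon with one pole.* Let $\rho,\rho'$ be the images in $X/\tau$ of two rays that cross. By genericity each is simple and meets no pole after leaving the pole $w$. The image $\bar\Pi$ of $\Pi$ is connected. It contains the images of $\Sigma$ and of $\beta\setminus\{w\}$.

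Let $\xi$ be the first crossing along $\rho$. The two segments from $w$ to $\xi$ form a simple closed curve that misses $\bar\Pi$. Let $E$ be the disc it bounds that misses $\bar\Pi$. The angle of $E$ at $w$ is less than $\pi$.

Suppose its angle at $\xi$ exceeds $\pi$. Then $\rho$ continues into $E$. Since $\rho$ ends on $\bar\Pi$, it must leave $E$. It first does so at a point $\xi'$ of $\rho'$ between $w$ and $\xi$. Replace $E$ by the subdisc bounded by the two segments from $w$ to $\xi'$. Its angle at $\xi'$ is less than $\pi$.

So we may assume both angles are less than $\pi$. By Gauss–Bonnet their sum is $\pi$ times the number of poles inside $E$. Hence $E$ contains exactly one pole.

*Step 3: the collar.* The double cover of $E$ is a parallelogram spanned by initial segments $v,v'$ of the two rays. Its top and bottom vertices are both $w$. Its boundary misses $\Pi$. So the open horizontal unit segment centred at any boundary point contains no singular point.

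Therefore the hexagon $[0,1]\beta+[0,1]v+[0,1]v'$ is immersed without interior singular points, and its top and bottom sides are both $\beta$. It contains the parallelogram spanned by $\beta$ and $\gamma=v+v'$, whose lateral sides are interior to it except at their ends. It also contains the stated triangle. ∎

Call $p\in\mathcal M_d$ *$R$-regular* if:

* $A(p)\le R$;
* every arc has length at least $1/R$;
* every apex is at distance at least $1/R$ from $[0,1]\times\{0\}$.

For a general slit surface, apply this definition after normalizing by a similarity. Every slit surface is $R$-regular for all large $R$, because saddle connections of bounded length are finite in number.

**Lemma 4.2.** There are $B\ge2$, $R_*$ and $c>0$, depending only on $d$, with the following property. If $p\in\mathcal M_d$ is $R$-regular and $R\ge R_*$, then $p$ has a set $\mathcal C$ of collars with
$$\sum_{\gamma\in\mathcal C}\frac1{|\gamma|}\ge c\log R.$$
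Each $\gamma\in\mathcal C$ has length in $[1,R^B]$ and slope in $[R^{-B},R^{-4}]$, and $p_\gamma$ is $R^B$-regular.

*Proof.* Put $M=12Q$.

*Step 1: good windows.* Consider dyadic windows $[S,2S]$ with $S\ge R^4$. Call a window *good* if $h(s)\ge M/S$ for all generic $s$ in it.

If $h(s)<M/S$, the swept triangle has $0<x<2M+1$ and $y<1/(2R)$. Regularity then gives $x\ge1+1/(2R)$. So the ratio of the endpoints of $I(\Delta)$ is at most $2R+1$, and $I(\Delta)$ meets $O(\log R)$ windows. By Proposition 3.1 there are $O(1)$ such triangles in total.

Hence, for a suitable $B_0=B_0(d)$, there are at least $\log R$ good windows with $R^4\le S\le R^{B_0}$. Fix one.

*Step 2: separated directions.* A collar $(x,y)$ with $x/y\in[S,2S]$ has $0<x\le2SR$. So there are $O(SR)$ of them. Let $G$ be the set of generic $s\in[S,2S]$ at distance at least $R^{-2}$ from all these ratios $x/y$. For large $R$ we have $|G|\ge S/2$.

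The function $1/h$ takes finitely many values on $G$. Choose $s_1\in G$ maximizing it, put $\ell_1=1/h(s_1)$, and delete $(s_1-\ell_1,s_1+\ell_1)$. Repeat until $G$ is exhausted. This gives finitely many points with
$$|s_i-s_j|\ge\max(\ell_i,\ell_j),\qquad\sum\ell_i\ge S/4,\qquad\ell_i\le S/M.$$

Let $n(s)=\#\{i:|s-s_i|\le M\ell_i\}$. This function is supported in $[0,3S]$, and $\int n\ge6QS$.

The directions $s_i$ sweep out distinct triangles. On $u_{-s}p$, those counted by $n(s)$ have apexes with $|x|\le M+1$. So $n(s)=O(1)$ by Proposition 3.1. Since $\int_{\{n<Q\}}n\le3QS$, the set $\{n\ge Q\}$ has measure at least $cS$.

*Step 3: collars.* If $n(s)\ge Q$, apply Lemma 4.1 to $Q$ of the directions counted by $n(s)$. We get a collar $\gamma=(x,y)=v+v'$ with
$$S<x/y<2S,\qquad|x-sy|\le2M.$$
A given collar serves a set of $s$ of measure at most $4M/y$. So the collars obtained satisfy $\sum1/y\ge cS$. Since $|\gamma|\le3Sy$, they satisfy $\sum1/|\gamma|\ge c$. Different windows give different collars. This proves the bound on the sum, and the bound on slopes.

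Let $s_i$ be the direction of $v$. If $|s_i-x/y|<1/y$, the sweep in that direction meets a top vertex of the collar's parallelogram, unless it stops earlier. In that case $y\ge h(s_i)\ge1/S$. Otherwise $1/y\le|s_i-x/y|\le S$. In both cases $y\geq1/S$, so $1\le|\gamma|\le3SR$.

*Step 4: regularity of $p_\gamma$.* By the choice of $G$, the empty triangle $(0,v,\gamma)$ has angles at least $\phi=1/(5R^2S^2)$ at both ends of $\gamma$.

An apex of $p_\gamma$ lies outside the interior of this triangle. It is also at distance at least $1/R$ from both ends of $\gamma$, because arcs of $p_\gamma$ are arcs of $p$. So it is at distance at least $(\sin\phi)/R$ from $\gamma$.

After division by $|\gamma|\in[1,3SR]$, all three regularity bounds are polynomial in $R$. ∎

**Proof of the lower bound in Theorem A.** Choose $B,R_*,c$ valid in all ranks up to $d$. Put $n=d-2$. For large $L$, define $R_0,\dots,R_n$ by $R_i=R_{i-1}^B$ and $R_n=L^{1/8}$. Then $p$ is $R_0$-regular.

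Applying Lemma 4.2 $n$ times gives a family of chains $\gamma_0,\dots,\gamma_n$ with
$$\sum_{\text{chains}}\frac1{|\gamma_n|}\ge\prod_{i<n}c\log R_i\ge c'(\log L)^{n}.$$
In each chain, $p_i$ is $R_i$-regular and $1\le|\gamma_i|/|\gamma_{i-1}|\le R_i$. In particular $|\gamma_n|\le R_n^2$. The angle $\theta_i$ from $\gamma_{i-1}$ to $\gamma_i$ satisfies $R_i^{-1}\le\tan\theta_i\le R_{i-1}^{-4}$.

The surface $p_n$ has rank $2$. After normalizing it by a similarity, its collars are $(x_0+j,y)$ with $j\in\mathbb Z$, where $y\le R_n$. Extend the chain by those collars $\alpha$ with
$$R_n^5\le x_0+j\le L/(2|\gamma_n|).$$
There are at least $L/(4|\gamma_n|)$ of them. Each has length at most $L$ on $p$ and makes an angle at most $R_n^{-4}$ with $\gamma_n$.

All the angles turn the same way. So for $1\le i\le n$,
$$\frac{|\gamma_i\wedge\alpha|}{|\gamma_{i-1}\wedge\alpha|}\le R_i\cdot\frac{2R_i^{-4}}{\sin\theta_i}\le4R_i^{-2}<\frac12 .$$
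By Lemma 2.1 all these arcs $\alpha$ are distinct. Hence $N(L)\ge\frac{c'}4L(\log L)^{d-2}$. ∎

## 5. The volume of $\mathcal M_d$

**Lemma 5.1.** $\int_{\mathcal M_d}e^{-A}\,dm_d=V_d$.

By (2), the left side is the integral of $\prod_k(x_{k+1}-x_{k-1})^{-1}$ over a simplex. See [T] for evaluations of cellular integrals of this kind. We include a short computation.

*Proof.* Put $\lambda_k=x_k-x_{k-1}$. By homogeneity, the integral equals
$$2\int_{\mathbb R_+^d}\frac{e^{-2\sum\lambda_k}\,d\lambda}{\prod_{k<d}(\lambda_k+\lambda_{k+1})}=2\langle\mathcal K^{d-1}\varphi,\varphi\rangle .$$
Here $\varphi(\lambda)=e^{-\lambda}$, and $\mathcal K$ is the bounded operator on $L^2(\mathbb R_+)$ with kernel $e^{-\lambda-\lambda'}/(\lambda+\lambda')$.

Let $\psi_t(\lambda)=\lambda^{-1/2}K_{it}(\lambda)$, where $K_{it}$ is the modified Bessel function. The Kontorovich–Lebedev transform $f\mapsto\langle f,\psi_t\rangle$ is an isometry to $L^2(\mathbb R_+,2\pi^{-2}t\sinh\pi t\,dt)$. The classical formulas [GR, 6.627 and 6.621.3] give
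$$\mathcal K\psi_t=\frac\pi{\cosh\pi t}\,\psi_t,\qquad\langle\varphi,\psi_t\rangle=\sqrt{\frac\pi2}\,\frac\pi{\cosh\pi t}.$$
So the integral is
$$2\pi^d\int_0^\infty\frac{t\sinh\pi t}{\cosh^{d+1}\pi t}\,dt=\frac{2\pi^{d-2}}d\int_0^\infty\frac{du}{\cosh^du}=V_d.\qquad∎$$

Let $\mathcal M_d^1$ be the unit area locus. Vertical scaling identifies $\mathcal M_d$ with $\mathbb R_+\times\mathcal M^1_d$, and
$$dm_d=V_d\,\frac{A^{d-2}}{(d-2)!}\,dA\,d\nu_d\tag{4}$$
for a shear-invariant probability measure $\nu_d$ on $\mathcal M_d^1$. We extend functions on $\mathcal M^1_d$ to $\mathcal M_d$ by making them invariant under vertical scaling.

## 6. Ergodicity

**Theorem 6.1.** The flow $u_s$ on $(\mathcal M_d^1,\nu_d)$ is ergodic.

For $d=2$ the space is one closed orbit, so let $d\ge3$. The Teichmüller flow does not preserve $\mathcal M_d$. We use it to shrink the slit, as in [EMZ], and then run a version of the arguments of Hopf and Mautner near $\mathcal H_{d-1}$.

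### Charts with a short slit

Put $g_\epsilon=\mathrm{diag}(\epsilon,1/\epsilon)$. Let $\mathcal T$ be a triangulation as in §2, with base triangle $(0,j,d)$. Let $\Omega_{\mathcal T}\subset\mathbb C^{d-1}$ be the open set where $\mathrm{Im}\,z_j>0$ and all the other triangles satisfy their orientation inequality with $z_d=0$. This set is shear-invariant.

For $z$ in a compact set $K\subset\Omega_{\mathcal T}$ and small $\epsilon>0$, taking $z_d=\epsilon$ gives a slit surface $X_\epsilon(z)$. At $\epsilon=0$ the base triangle and its $\tau$-image collapse to edges, and we get a surface $X_0(z)\in\mathcal H_{d-1}$. Put
$$\Psi_\epsilon(z)=g_\epsilon^{-1}X_\epsilon(z)\in\mathcal M_d.$$

The map $\Psi_\epsilon$ locally preserves Lebesgue measure. A point $z\in K$ is determined by its non-base triangles. By Lemma 2.2 there are $O_K(1)$ choices for these on a given surface. So the multiplicity of $\Psi_\epsilon|_K$ is bounded, and uniformly in small $\epsilon$,
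$$(\Psi_\epsilon)_*(\mathrm{Leb}|_K)\le C_K\,e^{-A}m_d.\tag{5}$$

Call a slit surface *$\kappa$-thick* if all its saddle connections other than $\beta$ have length at least $\kappa$.

**Lemma 6.2.**

(a) For small $\epsilon<\kappa$, we have $\nu_d\{p: g_\epsilon p\text{ is not }\kappa\text{-thick}\}=O(\kappa^2+\epsilon^{1/2})$.

(b) Given $\kappa$ and $A_0$, there are compact sets $K_{\mathcal T}\subset\Omega_{\mathcal T}$ with the following property. For small $\epsilon$, if $A(p)\le A_0$ and $g_\epsilon p$ is $\kappa$-thick, then $p\in\Psi_\epsilon(K_{\mathcal T})$ for some $\mathcal T$.

(c) The image of a $\kappa$-thick slit surface under a $C$-bi-Lipschitz homeomorphism respecting $\Sigma$ and $\beta$ is $\kappa/C$-thick.

*Proof.* (a) By Lemma 3.2 and further sweeping, each arc of $p\in D$ is an edge of a polygon presentation. So its period is $z_k-z_i$ with $(i,k)\neq(0,d)$. Thus almost every $p$ has no horizontal saddle connection except $\beta$.

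Write a unit area pair $(X,\beta)$ as a rotation of $g_{|\beta|}p$ with $p\in\mathcal M^1_d$. In period coordinates, $\mu$ times counting measure is a constant multiple of $d^2\beta\,d\nu_d(p)$. Integrate over $\epsilon\le|\beta|\le2\epsilon$. The measure in (a) is then at most
$$C\epsilon^{-2}\int_{Y(2\epsilon,2\kappa)}n_\epsilon\,d\mu,$$
where $n_\epsilon$ counts saddle connections of length at most $2\epsilon$.

Outside $Y(2\epsilon,2\epsilon)$ these are all parallel, so $n_\epsilon=O(1)$. By (T3) this part of the integral is $O(\epsilon^2\kappa^2)$. Decompose $Y(2\epsilon,2\epsilon)$ dyadically by the systole. By (T3) and (T4) it contributes
$$O\Big(\sum_{2^{-i}\le4\epsilon}2^{3i/2}\,4^{-i}\epsilon^2\Big)=O(\epsilon^{5/2}).$$

(b) For $\epsilon<\kappa$ the slit is the shortest saddle connection, so it is an edge of the Delaunay decomposition. Refine this decomposition to a $\tau$-invariant triangulation, first cutting each invariant cell along a diameter.

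An empty immersed disc of radius $r\gg\sqrt{A_0}$ produces a cylinder of circumference $O(A_0/r)$. If this were less than $\kappa$, both boundary components would equal $\beta$, forcing $d=2$. So the circumradii are bounded in terms of $\kappa$ and $A_0$.

All edges except $\beta$ have length at least $\kappa$. By the sine rule, the non-base triangles are uniformly nondegenerate and $\mathrm{Im}\,z_j$ is bounded below. This gives the compact sets.

(c) Work in the completed universal cover of $X\setminus\Sigma$, where geodesics are unique. Let $\sigma$ be a saddle connection of length less than $\kappa/C$ on the image. The preimages of its ends are at distance less than $\kappa$, so they are joined by a concatenation of lifts of $\beta$. Hence so are the ends of $\sigma$. A reduced such concatenation is geodesic, since its angles are positive multiples of $\pi$. Therefore $\sigma=\beta$. ∎

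### Proof of Theorem 6.1

Let $f:\mathcal M_d\to\{0,1\}$ be measurable and invariant under shears and vertical scalings. Put $F_\epsilon=f\circ\Psi_\epsilon$. Since $g_\epsilon$ normalizes the shears, $F_\epsilon$ is shear-invariant.

**Step 1.** *If $v\in\mathbb R^{d-1}$, and $K$ and $K+iv$ are compact subsets of $\Omega_{\mathcal T}$, then*
$$\int_K|F_\epsilon(z+iv)-F_\epsilon(z)|\,dz\to0\qquad(\epsilon\to0).\tag{6}$$

By (T2), for almost every $z$ the vertical flow on $X_0(z)$ is uniquely ergodic and has no saddle connection. Fix such a $z$.

The piecewise affine map $X_\epsilon(z)\to X_\epsilon(z+iv)$ fixes $\beta$ and preserves vertical leaves. It stretches them by a factor $J_\epsilon$ that is constant on each triangle and uniformly bounded. On the non-base triangles $J_\epsilon\to J_0$. Let $\lambda>0$ be the mean of $J_0$ over $X_0(z)$.

Consider vertical segments of $X_\epsilon(z)$ that do not cross $\beta$. We claim that the mean of $J_\epsilon$ along such a segment tends to $\lambda$ as $\epsilon\to0$ and the length tends to infinity.

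The piecewise affine collapsing maps $X_\epsilon(z)\setminus\beta\to X_0(z)$ are uniformly Lipschitz and preserve $dy$. On the non-base triangles their derivatives tend to the identity. A vertical crossing of a base triangle takes time $O(\epsilon)$, since $\mathrm{Re}\,z_j\ne0$.

By Arzelà–Ascoli, the images of such segments of a fixed length $T$ therefore subconverge to a unit speed vertical path in $X_0(z)$. This path meets $\Sigma$ at most once and spends no time on edges. So the means of $J_\epsilon$ converge to the mean of $J_0$ along it. By unique ergodicity, the latter mean is uniformly close to $\lambda$ when $T$ is large. Cutting a long segment into pieces of length $T$ proves the claim.

In the chart $D$, the points $\Psi_\epsilon(z)$ and $\Psi_\epsilon(z+iv)$ have coordinates $(x_k,y_k)$ and $(x_k,y'_k)$. The ratio $y_k'/y_k$ is the mean of $J_\epsilon$ along a segment of length $y_k/\epsilon$. By (5) and the finiteness of $e^{-A}m_d$, these lengths tend to infinity in measure on $K$. So $y'_k/y_k\to\lambda(z)$ in measure, for every $k$.

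Let $\phi$ be continuous with compact support in $D\cap\mathcal M^1_d$. Its extension is uniformly continuous in the variables $(x_k,\log y_k)$ and invariant under vertical scaling. Thus (6) holds with $\phi$ in place of $f$. Approximating $f$ in $L^1(\nu_d)$ and using (5) gives (6).

**Step 2.** *Every point of $\Omega_{\mathcal T}$ is the centre of a ball on which $F_\epsilon$ is constant outside a set of measure $o(1)$.* The constant may depend on $\epsilon$.

For real $v$ we have $u_1(z+iv)=u_1z+v+iv$. So shear invariance and (6) give the analogue of (6) for translation by $v+iv$, when $v$ is small. Combining the two kinds of translation gives it for all small complex translations. For a small ball $U$ it follows that
$$\iint_{U\times U}|F_\epsilon(z)-F_\epsilon(z')|\,dz\,dz'\to0.$$
Since $F_\epsilon$ takes only the values $0$ and $1$, this proves Step 2.

**Step 3.** *In each polygon chart of $\mathcal M_d$, the function $f$ is almost everywhere independent of the real parts.*

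Let $K$ be compact, and let $v$ be real with $K+tv$ in the chart for $0\le t\le1$. For $p\in K$, the piecewise affine maps $p\to p+tv$ are uniformly bi-Lipschitz and have upper triangular derivatives. Conjugation by $g_\epsilon$ multiplies the off-diagonal entry by $\epsilon^2$. So there is $C$, independent of $\epsilon\le1$, with two properties.

* If $g_\epsilon p$ is $\kappa$-thick, then every $g_\epsilon(p+tv)$ is $\kappa/C$-thick, by Lemma 6.2(c).
* Along the path $t\mapsto g_\epsilon(p+tv)$, the period of any saddle connection $e$ moves linearly, with speed at most $C|e|$.

Fix $\kappa$. Take the compact sets of Lemma 6.2(b) for $\kappa/C$, and cover them by finitely many balls from Step 2. By the two properties and the Lebesgue number lemma, there is an integer $n$, independent of $\epsilon$, such that the following holds. Whenever $g_\epsilon p$ is $\kappa$-thick, the consecutive points $p+\frac inv$ and $p+\frac{i+1}nv$ are $\Psi_\epsilon$-images of two points in one ball.

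The images of the exceptional sets of Step 2 have total $m_d$-measure $o(1)$. So $f(p)=f(p+v)$ for all such $p\in K$ outside a set of measure $o(1)$. Let $\epsilon\to0$ and then $\kappa\to0$. By Lemma 6.2(a), $f(p)=f(p+v)$ for almost every $p\in K$. The slices of a chart with fixed imaginary parts are convex, so Step 3 follows.

**Step 4.** Take the fan triangulation $\mathcal T$, with triangles $(0,k,k+1)$. The set
$$\Omega^+=\{y_1,\dots,y_{d-1}>0,\quad x_1/y_1<\dots<x_{d-1}/y_{d-1}\}$$
lies both in $\Omega_{\mathcal T}$ and in the polygon chart with $z_d=1$.

By Step 3, $f=\bar f(y)$ almost everywhere on $\Omega^+$, where $\bar f$ is homogeneous of degree $0$. In this chart $\Psi_\epsilon(x+iy)=x/\epsilon+i\epsilon y$. So $F_\epsilon(x+iy)=\bar f(y)$ almost everywhere, independently of $\epsilon$. By Step 2, $\bar f$ is essentially locally constant on $\mathbb R_+^{d-1}$, hence constant.

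By Step 3, $f$ is also a function of $y$ alone on $D$. For every $y$, the slices of $D$ and $\Omega^+$ overlap in an open set: take the $x_k$ rapidly increasing. So $f$ is almost everywhere constant. ∎

## 7. Proof of Theorem B

### Counting collars

For a collar $\gamma=(t,a)$ of $p\in\mathcal M_d$, put $b=a/A(p)\in(0,1]$. From now on we regard $p_\gamma$ as a point of $\mathcal M_{d-1}$ by applying the element of $SL_2(\mathbb R)$ that sends $\gamma$ to $(1,0)$ and $\beta$ to $(0,-a)$. We let $\mathcal M_1$ be a point of mass $1$. The shear $u_s$ changes $t$ to $t+sa$ and leaves $a$ and $p_\gamma$ unchanged.

The map $(p,\gamma)\mapsto(t,a,p_\gamma)$ is a bijection onto $\mathbb R\times\mathbb R_+\times\mathcal M_{d-1}$. Its inverse opens the slit and glues in the cylinder. The period of $\gamma$ and the $d-2$ further periods of $p_\gamma$ are period coordinates for $p$. So this bijection carries $m_d$ times counting measure to $dt\,da\,dm_{d-1}$.

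Integrating against $e^{-A}$ and using (4) gives, for nonnegative measurable $\psi$ and $\phi$,
$$\int\sum_\gamma\psi(t,b)\,\phi(p_\gamma)\,d\nu_d=\iint\psi\,dt\,d\iota_d(b)\cdot\int\phi\,d\nu_{d-1}.\tag{7}$$
Here $\iota_2$ is the unit mass at $1$, and for $d\ge3$
$$d\iota_d=\frac{V_{d-1}}{V_d}\,(d-2)(1-b)^{d-3}\,db.$$
In all cases $\iota_d$ has total mass $V_{d-1}/V_d$.

**Lemma 7.1.** Let $J\subset(0,1]$ be an interval, and let $\phi:\mathcal M^1_{d-1}\to[0,1]$ be measurable. For almost every $p$,
$$\lim_{T\to\infty}\frac1{2T}\sum_{|t|\le T,\ b\in J}\phi(p_\gamma)=\iota_d(J)\int\phi\,d\nu_{d-1}.$$

*Proof.* We may take $A(p)=1$, so that $u_s$ adds $s$ to $t/b$. For an interval $J'$, apply Birkhoff's theorem to the function $\sum_{0\le t/b<1,\ b\in J'}\phi(p_\gamma)$. By Theorem 6.1 and (7), almost everywhere
$$\frac1{2S}\sum_{|t|\le Sb,\ b\in J'}\phi(p_\gamma)\to\int_{J'}b\,d\iota_d\cdot\int\phi\,d\nu_{d-1}.$$
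If $J$ is bounded away from $0$, dividing it into short intervals $J'$ gives the lemma.

To control small $b$, let $H_j(p)$ count the collars with $2^{-j-1}<b\le2^{-j}$ and $|t|\le b$. By (7), $\int H_j\,d\nu_d=O(4^{-j})$. By the maximal ergodic inequality, the maximal function of $H_j$ exceeds $2^{-3j/2}$ on a set of measure $O(2^{-j/2})$.

By Borel–Cantelli, for almost every $p$ this happens for only finitely many $j$. For the other $j$, average over $|s|\le2^{j+2}T$. This shows that the collars in the $j$-th range with $|t|\le T$ number $O(2^{-j/2}T)$, for all $T\ge1$. These bounds are summable in $j$, and the lemma follows. ∎

### Counting chains

A chain has parameters $(t_i,a_i,b_i)$, namely those of $\gamma_i$ as a collar of the normalized surface $p_{i-1}$. For intervals $J_1,\dots,J_n\subset(0,1]$, let $K_n(p,L)$ count the chains of length $n$ with
$$|t_i|\ge1,\qquad b_i\in J_i,\qquad\prod|t_i|\le L.$$
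Put $\Lambda_n(L)=L(\log L)^{n-1}/(n-1)!$.

As for (3), Proposition 3.1 gives $K_n(p,L)=O(L\log^{n-1}(2L))$ uniformly in $p$. For fixed $T$, the chains with some $|t_i|\le T$ contribute $o(\Lambda_n(L))$.

**Lemma 7.2.** For almost every $p\in\mathcal M_d$,
$$K_n(p,L)/\Lambda_n(L)\to\prod_{i=1}^n2\,\iota_{d-i+1}(J_i).$$

*Proof.* The case $n=1$ is Lemma 7.1. For $n\geq2$,
$$K_n(p,L)=\sum_{1\le|t|\le L,\ b\in J_1}K_{n-1}(p_\gamma,L/|t|),$$
where $K_{n-1}$ uses $J_2,\dots,J_n$. By induction and Egorov's theorem, $K_{n-1}(\cdot,R)/\Lambda_{n-1}(R)$ converges uniformly on a set $G$ with $\nu_{d-1}(G)>1-\eta$.

For $\phi=1_G$ and $\phi=1-1_G$, Lemma 7.1 and partial summation give
$$\sum_{1\le|t|\le L,\ b\in J_1}\phi(p_\gamma)\,\Lambda_{n-1}(L/|t|)=\Big(2\iota_d(J_1)\int\phi\,d\nu_{d-1}+o(1)\Big)\Lambda_n(L).$$
The terms with $L/|t|$ bounded contribute $O(L)=o(\Lambda_n(L))$. By the uniform bound on $K_{n-1}$, the terms with $p_\gamma\notin G$ contribute $(O(\eta)+o(1))\Lambda_n(L)$. Let $\eta\to0$ along a sequence. ∎

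### From chains to arcs

Fix $k$ and put $n=d-k$. When all $J_i=(0,1]$, the product in Lemma 7.2 telescopes to
$$c_*=2^nV_k/V_d.$$
Fix $p\in D$ satisfying Lemma 7.2 for all lengths and all intervals with rational endpoints. Almost every $p$ does. We must show that $N_k(L)\sim c_*\Lambda_n(L)$.

By our normalization of $p_i$, the holonomies on $p$ satisfy
$$\gamma_{i+1}=t_{i+1}\gamma_i-\frac{a_{i+1}}{a_i}\gamma_{i-1},\qquad\text{where}\quad\frac{a_{i+1}}{a_i}\le\frac1{b_i}.\tag{8}$$
For the ratios $r_i=\|\gamma_i\|/\|\gamma_{i-1}\|$ this gives
$$r_1=|t_1|,\qquad\big|\,r_{i+1}-|t_{i+1}|\,\big|\le\frac1{b_ir_i}.\tag{9}$$

Fix a small rational $\delta>0$, and $T\ge10/\delta$. Call a chain of length $n$ *good* if $b_i\ge\delta$ and $|t_i|\ge T$ for all $i$.

**Lengths of good chains.** By (9) and induction, $|r_i-|t_i||\le1/\delta$. The imaginary parts obey the same recurrence (8), with $\mathrm{Im}\,\gamma_0=0$ and $\mathrm{Im}\,\gamma_1\le A(p)\le A(p)|t_1|/T$. Hence
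$$|\gamma_n|=\big(1+O_{p,\delta}(1/T)\big)\prod|t_i|.$$
By Lemma 7.2, the number of good chains with $|\gamma_n|\le L$ is
$$\big(c_*+O(\delta)+O_{p,\delta}(1/T)+o(1)\big)\Lambda_n(L).\tag{10}$$

**Good chains end in distinct arcs.** Put $w_i=|\gamma_i\wedge\gamma_n|$, so that $w_n=0<w_{n-1}$. By (8), $w_{i-1}\ge\delta(Tw_i-w_{i+1})$. Downward induction gives $w_{i-1}>2w_i$, and Lemma 2.1 applies. So (10) counts distinct arcs of rank $k$.

**The remaining arcs.** Let $\alpha$ have rank $k$ and length at most $L$, and suppose it ends no good chain. Take the path to $\alpha$ given by Lemma 3.2. Its length is at most $n$. If its length equals $n$, the rank drops by one at each step, so the path is a chain.

By (3) and the sentence after it, paths of length less than $n$, and paths with some $r_i\le2T$, account for $o(\Lambda_n(L))$ arcs. So suppose the path is a chain with all $r_i>2T$.

If all $b_i\ge\delta$, then (9) shows that the chain is good. So there is a first index $j$ with $b_j<\delta$. By (9), $1\le|t_i|\le2r_i$ for $i\le j$. Apply Lemma 7.2 with $J_j=(0,\delta)$. The number of possible initial parts $\gamma_0,\dots,\gamma_j$ with $\|\gamma_j\|\le R$ is then at most $(O(\delta)+o(1))\Lambda_j(R)$ as $R\to\infty$.

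If $j<n$, then by (3) each initial part with $R/2<\|\gamma_j\|\le R$ has $O((L/R)\log^{n-j-1}(2L))$ continuations. Summing over dyadic $R$ and over $j$, the remaining arcs number at most $(O(\delta)+o(1))\Lambda_n(L)$.

Combine this with (10). Let $L\to\infty$, then $T\to\infty$, then $\delta\to0$. We obtain $N_k(L)\sim c_*\Lambda_n(L)$ on $\mathcal M_d$. Undoing the similarity replaces $L$ by $L/|\beta|$, which proves Theorem B. ∎
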